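\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}

\title{The log-canonical threshold of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an explicit formula for the log-canonical threshold, and for all the
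multiplier ideals, of an arbitrary hypersurface germ or ideal in $n$ variables
in characteristic zero. The threshold is read from the contact orders between
the Puiseux roots of the iterated discriminants. In general coordinates, only
truncations of these roots of degree at most $\binom{n-1}{l-2}$ are needed for
the $l$th variable. These bounds are optimal for $n\leq 4$. The case $n=2$ is
the theorem of Galindo, Hernando and Monserrat on plane curves.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and $\fa$ a
non-zero proper ideal of $R=k[[x_1,\ldots,x_n]]$. A divisorial valuation is a
positive multiple $v=e\cdot\ord_E$ of the order along a prime divisor $E$ on a
regular scheme $Y$, projective and birational over $\Spec R$. Its log
discrepancy is $A(v)=e(1+\ord_EK_{Y/R})$. For $c>0$, the multiplier ideal
$\cJ(\fa^c)$ consists of the $h\in R$ such that $v(h)+A(v)>c\,v(\fa)$ for every
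divisorial $v$. The least $c$ for which it is a proper ideal is the
\emph{log-canonical threshold} $\lct(\fa)$. Both objects can be obtained from a
log resolution of $\fa$ \cite{Laz}, but such a resolution is rarely at hand when
$n\geq3$.

For plane curves there are explicit answers. The threshold of a singular branch
is $1/\bar\beta_0+1/\bar\beta_1$, where $\bar\beta_0,\bar\beta_1$ are its first
two maximal contact values \cite{Igusa}. Kuwata treated two branches
\cite{Kuwata}. Galindo, Hernando and Monserrat \cite[Theorem 1]{GHM} settled the
case of any number of branches. Their theorem expresses the threshold by means
of the contacts between branches, and it uses nothing beyond the first
characteristic exponent of each one. The latter feature is related to the fact
that, in suitable coordinates, the threshold of a plane curve is given by a
monomial valuation \cite{Var,FJ,ACLM,AN}.

In higher dimension, the closest result that we know is the formula of Budur,
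Gonz\'alez-P\'erez and Gonz\'alez Villa \cite{BGG} for \emph{irreducible
quasi-ordinary} hypersurfaces. Already for these the second characteristic
exponent can intervene, and monomial valuations do not suffice \cite{CM}. For
general hypersurfaces there are recursive descriptions. Musta\c{t}\u{a}
\cite{Mus} uses the roots of a monic polynomial to translate its log canonicity
into that of a possibly non-effective pair in one variable less. Collins,
Greenleaf and Pramanik \cite{CGP} express the integrability index of a real
analytic function as a minimum of Newton exponents, taken over the charts
produced by a monomialization algorithm.

In this paper we extend both features of the theorem in \cite{GHM} to every
ideal in any number of variables. From the iterated discriminants of $\fa$ we
define a finite list of arcs, called \emph{nodal}. Each is obtained, one
coordinate after another, by solving a polynomial equation in Puiseux series of
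\emph{one} variable and choosing two of its roots. If $r_1,\ldots,r_n$ are the
contact orders met in this process, Part (1) of Theorem \ref{main} says that
\[
\lct(\fa)=\min_{\gamma\ \mathrm{nodal}}\ \frac{r_1+\cdots+r_n}{\ord\gamma(\fa)}.
\]
The same arcs give all the multiplier ideals. No resolution, either of $\fa$ or
of a discriminant, enters the formula. Part (2) says that, in general
coordinates, one may discard every arc for which the common part of the two
roots chosen at some step $l$ has degree greater than $\binom{n-1}{l-2}$. Thus
\emph{the number of characteristic exponents that matter is bounded in terms of
the dimension alone}. The bound is optimal for $l=2,3,n$. Corollary \ref{klt}
extends the formula to singular ambient spaces.

Several of our tools are borrowed. Iterated discriminants are the basis of
Zariski equisingularity (see \cite{Par}), whose method of deforming arcs we use
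in Lemma \ref{section}. The charts in Lemma \ref{decomp} follow Jung's method,
as do those in \cite{CGP}; the point here is that their relevant divisors can
always be taken from the list of nodal arcs. Lemma \ref{count} combines the
usual proofs of the Koll\'ar--Shokurov connectedness theorem \cite{KM} and of
the restriction theorem \cite{Laz}. The shape of our bound was suggested by the
binomial bounds for multiplicities in \cite{Hel,HW}.

Section \ref{prelim} introduces nodal arcs and an example. The results are
stated in Section \ref{results} and proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

Put $R_l=k[[x_1,\ldots,x_l]]$ and let $\fm$ be the maximal ideal of $R=R_n$. We
use the following standard facts.

Log resolutions over $\Spec R$ exist \cite{Tem}. At a closed point of $Y$ with
regular parameters $w_1,\ldots,w_n$, the divisor $K_{Y/R}$ is defined by
$\det(\partial x_l/\partial w_i)$ \cite[Appendix A]{dFEM}. Log resolutions,
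their relative canonical divisors and multiplier ideals are compatible with base
change by regular morphisms \cite[Section 1]{JM}. If $D$ is a
$\mathbb{Q}$-divisor on $Y$ with simple normal crossing support and $-D$ is
relatively nef, then $H^1(Y,K_{Y/R}-\lfloor D\rfloor)=0$ (\emph{local
vanishing}; see \cite{Mur} for our setting).

Call a power series \emph{monomial} if it is a monomial times a unit. If $g$,
$g'$ and $g-g'$ are monomial, then one of $g,g'$ divides the other \cite[Lemma
4.7]{BM}. Let $K\supseteq k$ be algebraically closed. By the Abhyankar--Jung
theorem \cite{PR}, a monic polynomial over $K[[u_1,\ldots,u_l]]$ with monomial
discriminant splits over $K[[u_1^{1/N},\ldots,u_l^{1/N}]]$ for some $N$. The
differences of its roots divide the discriminant, so they are monomial.

\begin{de}
A \emph{tower} is a sequence of Weierstrass polynomials $\Delta_l\in
R_{l-1}[x_l]$ of positive degree, $1\leq l\leq n$, such that $\Delta_1=x_1$ and
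the discriminant of $\Delta_{l+1}$ divides a power of $\Delta_l$. It is
\emph{adapted} to $\fa$ if $\fa$ has distinct generators $g_i$ such that all
the $g_i$ and all the $g_i-g_{i'}$, $i\neq i'$, divide a power of $\Delta_n$. It
is \emph{transverse} if the multiplicity of each $\Delta_l$ equals its degree.
\end{de}

Adapted towers exist after a linear change of coordinates. One takes for
$\Delta_n$ the reduced Weierstrass polynomial of $\prod
g_i\prod_{i<i'}(g_i-g_{i'})$, and for $\Delta_l$ that of the discriminant of
$\Delta_{l+1}$ (or $x_l$, if this discriminant is a unit). For $\fa=(f)$,
$\Delta_n$ is simply the reduced equation of the hypersurface.

Set $\cP_K=\bigcup_NK[[t^{1/N}]]$, with $\ord t=1$. An \emph{arc} is a
homomorphism $\gamma\colon R\to\cP_K$ given by substituting series of positive
order for the variables. We write $\Delta_l^\gamma$ for the polynomial obtained
by applying a homomorphism $\gamma$ to the coefficients of $\Delta_l$. Let
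$s_2,\ldots,s_n$ be indeterminates and let $k=K_1\subset\cdots\subset K_n$ be
algebraic closures of the fields $k(s_2,\ldots,s_l)$.

\begin{de}
The \emph{nodal arcs of type $0$} of a tower are constructed as follows. Put
$\gamma(x_1)=t$ and $r_1=1$. Once $\gamma\colon R_{l-1}\to\cP_{K_{l-1}}$ is
defined, choose two different roots $\zeta,\zeta'\in\cP_{K_{l-1}}$ of
$\Delta_l^\gamma$ and set
\[
r_l=\ord(\zeta-\zeta'),\qquad \gamma(x_l)=\theta_l+s_lt^{r_l},
\]
where $\theta_l$ is the sum of the terms of $\zeta$ of order less than $r_l$.
Let $F_l$ be the field generated over $k$ by the individual terms $at^e$ of
$\gamma(x_1),\ldots,\gamma(x_l)$. The \emph{degrees} of $\gamma$ are the
integers $d_l=[F_{l-1}(\theta_l):F_{l-1}]$, $2\leq l\leq n$.
\end{de}

Call an exponent of $\zeta$ characteristic if it is not in the group generated
by the smaller ones and by those of $\gamma(x_1),\ldots,\gamma(x_{l-1})$. Each
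of them at least doubles the ramification index. So $\zeta$ has at most
$\log_2d_l$ characteristic exponents below $r_l$.

We also need arcs whose centre is not the origin. For $0\leq j<n$, let
$\Omega_j$ be an algebraic closure of $\Frac R_j$. A \emph{special point of type
$j$} is an $R_j$-algebra homomorphism $\xi\colon R\to\Omega_j$ which kills
$\Delta_{j+1},\ldots,\Delta_n$. There are finitely many of them, because
$R/(\Delta_{j+1},\ldots,\Delta_n)$ is finite over $R_j$. The only one of type
$0$ is the origin. Taylor expansion in the last $n-j$ variables gives
\[
\tau_\xi\colon R\to R_\xi=\Omega_j[[y_{j+1},\ldots,y_n]],\qquad
\tau_\xi(h)=\sum_{\alpha}\xi(\partial^\alpha h)\,y^\alpha/\alpha!\,.
\]
The prime $\ker\xi$ has height $n-j$. It generates the maximal ideal of
$R_\xi$, since it contains the minimal polynomials of the $\xi(x_l)$ over $R_j$.
Hence $\tau_\xi$ is the completion at $\ker\xi$ followed by an extension of the
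coefficient field, and it is a regular morphism. The Weierstrass polynomials of
the $\tau_\xi(\Delta_l)$, $l>j$, form a tower in $R_\xi$. It is adapted to $\fa
R_\xi$ if the given tower is adapted to $\fa$. When it is transverse, we say
that the given tower is \emph{transverse at $\xi$}.

\begin{de}
A \emph{nodal arc of type $j$ and centre $\xi$} is the composition of $\tau_\xi$
with a nodal arc of type $0$ of $R_\xi$, over the ground field $\Omega_j$. It
inherits the numbers $r_{j+1}=1,r_{j+2},\ldots,r_n$ and $d_{j+2},\ldots,d_n$,
and we put $r_1=\cdots=r_j=0$. For a nodal arc $\gamma$ of any type we write
\[
v_\gamma=\ord\circ\,\gamma,\qquad a_\gamma=r_1+\cdots+r_n,\qquad
\overline\alpha_\gamma=a_\gamma/v_\gamma(\fa)\in\mathbb{Q}\cup\{\infty\}.
\]
We call $v_\gamma$ a \emph{nodal valuation} and $\overline\alpha_\gamma$ a
\emph{candidate}.
\end{de}

There are finitely many nodal arcs. If $\fa=(f)$ for a Weierstrass polynomial
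$f$, and $\zeta$ is a root chosen in the last step, then
\begin{equation}\label{value}
v_\gamma(f)=\sum_{\zeta''}\min\{r_n,\ord(\zeta-\zeta'')\},
\end{equation}
where $\zeta''$ runs over the roots of $f^\gamma$, counted with multiplicity. So
the candidates involve only contact orders. Those of type $n-1$ are the inverses
of the multiplicities of the components of $f$.

\begin{exa}\label{ex1}
Let $p=x_1^2+x_2^2$, $g=x_1^5+x_2^5$ and $f=(x_3^2-p)^2-g$. We take
$\Delta_3=f$, whose roots are $\pm\sqrt{p\pm\sqrt g}$, and for $\Delta_2$ the
Weierstrass polynomial of $g(p^2-g)$. This curve consists of five lines and two
cusps. The nodal arcs of type $0$ are the following.
\[
\begin{array}{c|c|c|c|c|c}
\gamma(x_2)&\gamma(x_3)&(d_2,d_3)&a_\gamma&v_\gamma(f)&\overline\alpha_\gamma\\ \hline
s_2t&s_3t&(1,1)&3&4&3/4\\
s_2t&\pm\sqrt{1+s_2^2}\;t+s_3t^{3/2}&(1,2)&7/2&5&7/10\\
\pm\sqrt{-1}\,t+s_2t^{3/2}&s_3t^{5/4}&(1,1)&15/4&5&3/4
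\end{array}
\]
The arcs of type $1$ have $r_3=1/2$ and candidate $3/2$. Those of type $2$ have
candidate $1$.
\end{exa}

\section{Results}\label{results}

Our first statement shows that every candidate is an upper bound for the
threshold.

\begin{pro}\label{discrepancy}
For every nodal arc $\gamma$, the function $v_\gamma$ is a divisorial valuation
and $A(v_\gamma)=a_\gamma$.
\end{pro}

A nodal arc with $\overline\alpha_\gamma=\lct(\fa)$ will be called
\emph{minimizing}. The main result of the paper is the following.

\begin{teo}\label{main}
Let $\fa$ be a non-zero proper ideal of $k[[x_1,\ldots,x_n]]$ and fix any tower
adapted to $\fa$.

\textbf{(1)} For every $c>0$,
\[
\cJ(\fa^c)=\{h\in R\mid v_\gamma(h)+a_\gamma>c\,v_\gamma(\fa)
\text{ for every nodal arc }\gamma\}.
\]
In particular, $\lct(\fa)$ is the least of the candidates
$\overline\alpha_\gamma$.

\textbf{(2)} Let $\xi$, of type $j$, be the centre of a minimizing arc, and
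assume that the tower is transverse at $\xi$. Then some minimizing arc with
centre $\xi$ satisfies
\[
d_l\leq\binom{n-j-1}{l-j-2}\leq\binom{n-1}{l-2}\qquad\text{for all }j+2\leq l\leq n.
\]
\end{teo}

The hypothesis in (2) puts no restriction on $\fa$, and for $n\leq4$ none of the
bounds $\binom{n-1}{l-2}$ can be lowered:

\begin{pro}\label{sharp}
{\rm (a)} After a general linear change of coordinates, there is a tower adapted
to $\fa$ which is transverse at the origin and at the centre of every minimizing
arc.

{\rm (b)} Let $n\geq3$ and $l\in\{3,n\}$. There is an ideal for which, in
general coordinates, every minimizing arc has type $0$ and $d_l\geq
n-1=\binom{n-1}{l-2}$.
\end{pro}

\begin{exa}
The surface of Example \ref{ex1} has threshold $7/10$. This value is reached
only with $(d_2,d_3)=(1,2)$, which are the bounds of Theorem \ref{main} for
$n=3$.
\end{exa}

Let us specialize to curves. Let $f=\prod f_i^{n_i}\in k[[x_1,x_2]]$, the $f_i$
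being its different branches, with maximal contact values
$\bar\beta^i_0,\bar\beta^i_1,\ldots$ and intersection multiplicities
$I(f_i,f_s)$. Put
\[
\beta_i=\frac{\bar\beta_1^i}{\bar\beta_0^i},\qquad
\kappa_{is}=\frac{I(f_i,f_s)}{\bar\beta_0^i\bar\beta_0^s},\qquad
r_{is}=\min\{\beta_i,\kappa_{is}\},
\]
where $\kappa_{ii}=\infty$, and $\beta_i=\infty$ if $f_i$ is nonsingular.

\begin{cor}\label{curves}
The threshold $\lct(f)$ is the least of the numbers $1/n_i$ and
\[
\frac{1+r_{ii'}}{\sum_sn_s\bar\beta_0^s\min\{r_{ii'},\kappa_{is}\}},
\qquad r_{ii'}<\infty.
\]
\end{cor}

\begin{rem}
The rule of \cite{GHM} which selects the minimum is recovered as follows. Let
$f$ be reduced and singular, with a transverse tower. The pairs
$(\theta_2,r_2)$ are the nodes of the contact tree of its roots. Given a node,
let $M$ be the number of roots with truncation $\theta_2$, and $B$ the sum of
$\ord(\theta_2-\zeta'')$ over the other roots. Its candidate and that of the
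preceding node are values of $(1+r)/(B+Mr)$, whose derivative has the sign of
$B-M$. When $d_2=1$, this difference is the weight $\sigma$ of \cite{GHM}. It
increases along the tree. It cannot be negative at two incomparable nodes, for
which $B\geq M'$ and $B'\geq M$. So the nodes of negative weight form a chain,
and its last element is minimizing. The resulting statement depends only on the
proximity graph of the curve, and therefore it passes to all characteristics.

Notice that the contacts $\kappa_{is}$ must be truncated also at the separating
vertices. For $x_2(x_2-x_1^2)(x_2^3-x_1^3)$ the threshold is $2/5$, whereas the
expression for these vertices in the preprint version of \cite{GHM}, with
$f_{i_1}=x_2$, gives $1/3$.
\end{rem}

For surfaces, Theorem \ref{main} and Proposition \ref{sharp} give the next
statement. In it, the discriminant curve is explored at the origin only up to
the first characteristic exponents of its branches.

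\begin{cor}
Let $f=\prod f_i^{n_i}\in k[[x_1,x_2,x_3]]$, with a tower as in Proposition
\ref{sharp}(a). Then $\lct(f)$ is the least of the following numbers:
\begin{itemize}
\item[(a)] the numbers $1/n_i$;
\item[(b)] the thresholds of the plane curves $\tau_\xi(f)$, for $\xi$ of type
$1$;
\item[(c)] the numbers $(1+r_2+r_3)/\sum_{\zeta''}\min\{r_3,\ord(\zeta-\zeta'')\}$
given by the nodal arcs of type $0$ such that $\theta_2\in k[t]$ and $\theta_3$
has degree at most two over $k(t,s_2t^{r_2})$.
\end{itemize}
\end{cor}

The ambient space need not be smooth. Let $(X,D)$ be a Kawamata log terminal
pair, where $X=\Spec Q$ and $Q\supseteq R$ is a normal local domain finite over
$R$; every formal germ has such a Noether normalization. Take the ramification
divisor as $K_X$ and write $m(K_X+D)=\operatorname{div}(\psi_1/\psi_2)$, with
$m>0$ and $\psi_i\in Q$. Let $\fb$ be a non-zero proper ideal of $Q$ with
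distinct non-zero generators $g_i$, and let $\omega\in Q$ generate $\Frac Q$
over $\Frac R$. By taking norms, we can choose coordinates and a tower such that
the $\psi_i$, the $g_i$, their differences and the discriminant of $\omega$
divide a power of $\Delta_n$ in $Q$.

\begin{cor}\label{klt}
With this notation,
\[
\lct(X,D;\fb)=\min\frac{a_\gamma-w(\psi_1/\psi_2)/m}{w(\fb)},
\]
where $\gamma$ runs over the nodal arcs and $w$ over the extensions of
$v_\gamma$ to $\Frac Q$.
\end{cor}

\begin{rem}
Theorem \ref{main} does not extend to characteristic $p>0$. The roots of
$x_2^p-x_1^{2p-2}x_2-g(x_1)$ differ by the elements of $\mathbb{F}_p\,x_1^2$,
whatever $g$ is. However, the threshold is $3/(2p)$ for $g=0$ and $1/p+1/(p+1)$
for $g=x_1^{p+1}$. In characteristic zero we leave two questions open: the
optimal bound for $d_l$ when $4\leq l\leq n-1$, and whether for $n\geq3$ a
minimizing arc can be selected by a rule of signs.
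\end{rem}

\section{Proofs}\label{proofs}

All the valuations below are non-negative on the ring under consideration. We
shall apply our statements also over algebraically closed extensions of $k$.

\subsection{Proposition \ref{discrepancy}: auxiliary results and proof}

Let $w$ be a valuation of $R_{l-1}$ and $\bar w$ an extension to a splitting
field of $\Delta_l$. Let $\zeta\neq\zeta'$ be roots of $\Delta_l$ with $r=\bar
w(\zeta-\zeta')>0$. A valuation of $R_l$ is a \emph{nodal extension} of $w$ if,
for some such choice, it agrees on $R_{l-1}[x_l]$ with the Gauss valuation
\[
\sum_ic_i(x_l-\zeta)^i\longmapsto\min_i\{\bar w(c_i)+ir\}.
\]
It is positive on $\Delta_l$. By Weierstrass division by high powers of
$\Delta_l$, it is therefore determined by its restriction to $R_{l-1}[x_l]$.

\begin{lem}\label{gauss}
Nodal arcs are injective and nodal valuations are divisorial. The nodal
valuations of the tower $\Delta_1,\ldots,\Delta_l$ are the orders along the
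irreducible factors of $\Delta_l$, together with the nodal extensions of the
nodal valuations of $\Delta_1,\ldots,\Delta_{l-1}$.
\end{lem}

\begin{proof}
We use induction on $l$. An arc of type $l-1$ is the Taylor expansion at a
simple root of $\Delta_l$, and it gives the order along the corresponding
factor.

Let $\gamma$ have type $j<l-1$ and centre $\xi$. Its restriction to $R_{l-1}$ is
nodal, hence injective, and extends to an embedding of the splitting field of
$\Delta_l$ into the field of Puiseux series. This defines an extension $\bar w$.
Since $s_l$ is transcendental over the coefficients of the roots, $v_\gamma$ is
on $R_{l-1}[x_l]$ the Gauss valuation attached to the two chosen roots.
Conversely, two roots with positive contact have the same constant term, which
determines a special point. As all the extensions of $w$ to the splitting field
are conjugate, every nodal extension arises in this way.

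A Gauss extension with rational radius raises the transcendence degree of the
residue field by one. So the residue field of $v_\gamma$, as a valuation of
$R_l/\ker\gamma$, has transcendence degree at least $l-j-1$ over $\Frac R_j$,
and hence over the residue field of its centre $\ker\xi$. By Abhyankar's
inequality \cite{Abh}, $\ker\xi/\ker\gamma$ has height at least $l-j$. This is
the height of $\ker\xi$. Thus $\ker\gamma=0$, and $v_\gamma$ has the maximal
residual transcendence degree, so it is divisorial.
\end{proof}

An arc $\gamma$ is \emph{admissible} if $\gamma(\Delta_l)\neq0$ for all $l$. Let
$v$ be a valuation of $R$, or the order along an admissible arc. After extending
$v$, we define
\begin{equation}\label{rho}
\rho_l(v)=\max_{\zeta}v(x_l-\zeta)
=\max_{1\leq i\leq\deg\Delta_l}\frac{v(\Delta_l)-v(\partial^i\Delta_l/\partial x_l^i)}{i}.
\end{equation}
Here $\zeta$ runs over the roots of $\Delta_l$, or of $\Delta_l^\gamma$ for an
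arc, in which case we write $\rho_l(\gamma)$. The second equality is read from
the Newton polygon of $\Delta_l(x_l+U)$ as a polynomial in $U$. It shows that
the extension of $v$ does not matter. By construction,
$\rho_l(v_\gamma)=r_l$ for a nodal arc.

\begin{lem}\label{lower}
Every divisorial valuation $v$ satisfies $A(v)\geq\sum_l\rho_l(v)$.
\end{lem}

\begin{proof}
Let $v=\ord_E$, with $E$ regular. Take regular parameters $w_1,\ldots,w_n$ at a
closed point of $E$ such that $E=\{w_1=0\}$. The derivations
$D_1=w_1\partial/\partial w_1$ and $D_i=\partial/\partial w_i$, $i>1$, satisfy
$v(D_ig)\geq v(g)$ on $\Frac k[[w]]$. This property persists in finite
extensions of valued fields. Indeed, after completion, such an extension is an
unramified one followed by the extraction of a root of a uniformizer, because
the residue characteristic is zero.

Choose roots $\zeta_l$ with $v(x_l-\zeta_l)=\rho_l(v)$. Since $\zeta_l$ is
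algebraic over $R_{l-1}$, we have $D_i\zeta_l=\sum_{m<l}(\partial\zeta_l/\partial
x_m)D_ix_m$. By column operations,
\[
A(v)=v\bigl(\det(D_ix_l)\bigr)=v\bigl(\det(D_i(x_l-\zeta_l))\bigr)\geq\sum_l\rho_l(v).
\qedhere
\]
\end{proof}

We can now give the \textbf{proof of Proposition \ref{discrepancy}}. By Lemmas
\ref{gauss} and \ref{lower}, it remains to see that $A(v_\gamma)\leq a_\gamma$.
Write $v_\gamma=e\cdot\ord_E$ with $E\subset Y$ regular. Both $Y$ and $E$ remain
regular after base change by $\tau_\xi$. So the log discrepancy over $R_\xi$ of
the valuation defined by $\gamma$ is at least $v_\gamma(K_{Y/R}+E)=A(v_\gamma)$,
and we may assume that $\gamma$ has type $0$.

The derivations $D_1=t\,\partial/\partial t$ and $D_i=\partial/\partial s_i$,
$i>1$, of $\cP_{K_n}$ do not decrease orders. The matrix $(D_i\gamma(x_l))$ is
triangular, with diagonal entries $t^{r_l}$. With $w_1,\ldots,w_n\in\Frac R$ as
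in the last proof, the chain rule gives
\[
a_\gamma=v_\gamma\bigl(\det(\partial x_l/\partial w_i)\bigr)+\ord\det(D_i\gamma(w_l))
\geq v_\gamma(K_{Y/R})+v_\gamma(w_1)=A(v_\gamma).
\]
This proves the proposition.

\subsection{Theorem \ref{main}: auxiliary results and proof}

The first lemma allows us to test inequalities on arcs.

\begin{lem}\label{approx}
Let $v$ be divisorial and let $\Sigma\subset R\setminus\{0\}$ be finite. There
are admissible arcs $\gamma_M$ and numbers $e_M>0$ such that
$e_M\ord\gamma_M(h)\to v(h)$ for $h\in\Sigma$, and
$e_M\rho_l(\gamma_M)\to\rho_l(v)$ for all $l$.
\end{lem}

\begin{proof}
Add to $\Sigma$ the polynomials that appear in \eqref{rho}. Assume that
$v=\ord_E$ and take $w_1,\ldots,w_n$ as above. The closed point lies over the
origin, so $R\to k[[w]]$ is local. Substitute $w_1=c_1t^M$ and $w_i=c_it$,
$i>1$, with general $c_i\in k$, and put $e_M=1/M$.
\end{proof}

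The next lemma is the main step for Part (1).

\begin{lem}\label{decomp}
For every admissible arc $\gamma\colon R\to\cP_K$ there are nodal valuations
$v_i$ and numbers $b_i>0$ such that, for all $h\in R$ and all $l$,
\[
\ord\gamma(\fa)=\sum b_iv_i(\fa),\qquad
\ord\gamma(h)\geq\sum b_iv_i(h),\qquad
\rho_l(\gamma)\geq\sum b_i\rho_l(v_i).
\]
\end{lem}

\begin{proof}
We claim that, for each $l$, $\gamma|_{R_l}=\beta\circ\pi$ for an injective
local homomorphism $\pi\colon R_l\to B=K[[u_1,\ldots,u_l]]$ and an arc
$\beta\colon B\to\cP_K$ such that:
\begin{itemize}
\item[(i)] $\pi(\Delta_l)$ is monomial;
\item[(ii)] $\ord_{u_i}\circ\,\pi$ is a positive multiple of a nodal valuation
for every $i$ in the set $I=\{i\mid u_i\text{ divides }\pi(\Delta_l)\}$;
\item[(iii)] for each $m\leq l$, $\Delta_m^\pi$ splits over $B$, and one of the
elements $\pi(x_m)-\zeta$, $\zeta$ a root, is a multiple of all the others.
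\end{itemize}

The claim for $l=n$ implies the lemma. Indeed, the $\pi(g_i)$ and their
differences are monomial in the variables indexed by $I$, so $\pi(\fa)B$ is
generated by one such monomial. Take $v_i=\ord_{u_i}\circ\,\pi$ and
$b_i=\ord\beta(u_i)$ for $i\in I$. The first two relations are then clear. The
third one holds because the element in (iii) computes $\rho_m$ both for $\gamma$
and for every $v_i$. It only remains to rescale the $v_i$.

For $l=1$ take $\pi(x_1)=u_1$. We pass from $l$ to $l+1$ in three steps.

\smallskip\noindent\emph{Step 1: choice of a cone.} Replace the $u_i$ by
suitable roots of them and extend $\beta$. Then $\Delta_{l+1}^\pi$ splits over
$B$, with roots in the maximal ideal. Choose a root $\zeta$ for which
$b_0=\ord(\gamma(x_{l+1})-\beta(\zeta))$ is maximal. Extend $\pi$ to an
injection $R_{l+1}\to B[[z]]$ by $x_{l+1}\mapsto\zeta+z$, and extend $\beta$ so
that $\gamma=\beta\circ\pi$. Then $\pi(\Delta_{l+1})$ is the product of $z$ and
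of the factors
\[
z+\zeta-\zeta'=z+u^{\lambda}\cdot(\text{unit}),\qquad
\lambda=\lambda(\zeta')\in\mathbb{N}^I,
\]
given by the other roots $\zeta'$. The vectors $\lambda$ are totally ordered,
since all the differences of roots are monomial. Put $\bb=(\ord\beta(u_i))_{i\in
I}$. The entries of $(\bb,b_0)$ are positive, and they are finite by
admissibility. By the choice of $\zeta$,
\begin{equation}\label{closest}
\ord\beta(z+\zeta-\zeta')=\min\{b_0,\langle\bb,\lambda\rangle\}.
\end{equation}

Let $\lambda^-$ be the largest among $0$ and the vectors $\lambda$ with
$\langle\bb,\lambda\rangle\leq b_0$. Let $\lambda^+$ be the smallest of the
remaining ones. Then $(\bb,b_0)$ lies in the cone generated by the vectors
\[
(\be_i,\lambda_i^-),\quad(\be_i,\lambda_i^+),\qquad i\in I,
\]
where the $\be_i$ are the unit vectors. If $\lambda^+$ does not exist, the
second family is replaced by $(0,1)$. By Carath\'eodory's theorem,
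$(\bb,b_0)=\sum_{e=1}^pb'_e\bn_e$, where $b'_e>0$ and $\bn_1,\ldots,\bn_p$ are
linearly independent generators from this list. Complete them with unit vectors
to a basis $\bn_1,\ldots,\bn_{|I|+1}$ of $\mathbb{Q}^I\times\mathbb{Q}$.

\smallskip\noindent\emph{Step 2: a monomial substitution.} Write $\mathbf
u^\mu$ for the monomials in $z$ and the $u_i$, $i\in I$. The multiplicative
group of the field of Puiseux series is divisible. Hence there are non-zero
series $\omega_e$ with $\beta(\mathbf
u^\mu)=\prod_e\omega_e^{\langle\bn_e,\mu\rangle}$ for all $\mu$. Comparing
orders, $\ord\omega_e=b'_e$ for $e\leq p$, while for $e>p$ the series $\omega_e$
has order zero and a constant term $\varepsilon_e\neq0$. Keep the variables
$u_i$, $i\notin I$, and substitute
\[
\mathbf u^\mu\longmapsto\prod_{e\leq p}(u'_e)^{\langle\bn_e,\mu\rangle}
\prod_{e>p}(\varepsilon_e+u'_e)^{\langle\bn_e,\mu\rangle}.
\]
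This is a local homomorphism from $B[[z]]$ to a new power series ring in $l+1$
variables. The arc $\beta$ factors through it, by $u'_e\mapsto\omega_e$ for
$e\leq p$ and $u'_e\mapsto\omega_e-\varepsilon_e$ for $e>p$.

The exponents of $u'_1,\ldots,u'_p$ determine $\langle(\bb,b_0),\mu\rangle$, so
only finitely many $\mu$ share them. For these $\mu$, the products over $e>p$
are linearly independent. Thus no cancellation occurs. The substitution is
therefore injective and, for $e\leq p$, $\ord_{u'_e}$ restricts to the monomial
valuation of $B[[z]]$ with weights $\bn_e$ (and weight zero on $u_i$, $i\notin
I$).

\smallskip\noindent\emph{Step 3: verification.} After the substitution,
$u^\lambda$ divides $z$ if $\lambda\leq\lambda^-$, and $z$ divides $u^\lambda$
if $\lambda\geq\lambda^+$. So $z+\zeta-\zeta'$ is divisible by $u^\lambda$ in
the first case and by $z$ in the second. By \eqref{closest}, the quotient is a
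unit. This proves (i) and (iii).

It also shows that the variables dividing the image of $\Delta_{l+1}$ are the
$u'_e$, $e\leq p$, such that the last entry of $\bn_e$ is positive. If
$\bn_e=(\be_i,\lambda^\pm_i)$, this entry is $\ord_{u_i}(\zeta-\zeta')$ for some
root $\zeta'$. Then $\ord_{u'_e}$ induces a nodal extension of
$\ord_{u_i}\circ\,\pi$. If $\bn_e=(0,1)$, the induced valuation is trivial on
$R_l$ and positive on $\Delta_{l+1}$. As $R_{l+1}/(\Delta_{l+1})$ is finite over
$R_l$, its centre is a minimal prime of $\Delta_{l+1}$, and it is a multiple of
the order along an irreducible factor. In both cases (ii) follows from Lemma
\ref{gauss}.
\end{proof}

Let us give the \textbf{proof of Part (1)}. The inclusion $\subseteq$ follows
from Proposition \ref{discrepancy}. Let $h\neq0$ belong to the right-hand side.
There are finitely many nodal arcs, so for some $c_1>c$ all of them satisfy
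$v_\gamma(h)+a_\gamma\geq c_1v_\gamma(\fa)$. By Lemma \ref{decomp},
\[
\ord\gamma(h)+\sum_l\rho_l(\gamma)\geq c_1\ord\gamma(\fa)
\]
for every admissible arc. Lemmas \ref{approx} and \ref{lower} give
$v(h)+A(v)\geq c_1v(\fa)$ for every divisorial $v$. Since $A(v)>0$ and $c_1>c$,
we conclude that $h\in\cJ(\fa^c)$. Taking $h=1$ gives the formula for the
threshold.

\medskip
Part (2) requires two more lemmas. The first one is the source of the binomial
coefficients.

\begin{lem}\label{section}
Assume that the tower is transverse. Let $1\leq q<n$ and $0<c'<c=\lct(\fa)$. Let
$\bar\fa$ and $\bar\fm$ be the images of $\fa$ and $\fm$ in $\bar
R=R/(x_1,\ldots,x_q)$. Then $\bar\fm^q\subseteq\cJ(\bar\fa^{c'})$. In
particular, $\cJ(\bar\fa^{c'})$ has colength at most $\binom{n-1}{q-1}$.
\end{lem}

\begin{proof}
The variable $x_{q+1}$ and the images of $\Delta_{q+2},\ldots,\Delta_n$ form a
transverse tower in $\bar R$ adapted to $\bar\fa$. Let $\delta\colon\bar
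R\to\cP_k$ be admissible for it, and put $e=\ord\delta(x_{q+1})$. We first prove
that
\begin{equation}\label{onsection}
qe+\sum_{l>q}\rho_l(\delta)\geq c\ord\delta(\bar\fa).
\end{equation}

We work in $k[[t^{1/N},u_1^{1/N},\ldots,u_q^{1/N}]]$, enlarging $N$ when needed.
Call an element \emph{pure} if it is a power of $t$ times a unit. Divisors of
pure elements are pure. We construct a homomorphism $\pi$ from $R$ to this ring
which reduces to $\delta$ at $u=0$, and such that $\pi(\Delta_l)$ is pure for
$l>q$.

Put $\pi(x_l)=u_l\delta(x_{q+1})$ for $l\leq q$ and
$\pi(x_{q+1})=\delta(x_{q+1})$. Then $\pi(\Delta_{q+1})$ is pure by
transversality. Suppose that $\pi$ is defined on $R_{l-1}$ and that
$\pi(\Delta_{l-1})$ is pure. Then $\Delta_l^\pi$ splits and the differences of
its roots are pure. Choose a root $\zeta$ such that $\zeta|_{u=0}$ is closest to
$\delta(x_l)$, and put
\[
\pi(x_l)=\delta(x_l)-\zeta|_{u=0}+\zeta .
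\]
For another root $\zeta'$, write $\zeta-\zeta'=t^\lambda\cdot(\text{unit})$.
Then $\pi(x_l)-\zeta'$ is divisible by $t^{\min\{\rho_l(\delta),\lambda\}}$, and
by the choice of $\zeta$ it has exactly this order at $u=0$. So it is pure, as
is $\pi(x_l)-\zeta$. This completes the construction.

Now substitute $u_l=c_lt^{\epsilon}$, where $\epsilon>0$ is rational and
$c_1,\ldots,c_q\in k$ are general. We get an admissible arc $\gamma$ of $R$ with
$\rho_l(\gamma)\leq e+\epsilon$ for $l\leq q$. The roots of
$\Delta_{q+1}^\gamma$ have order at least $e+\epsilon$ by transversality, so
$\rho_{q+1}(\gamma)=e=\rho_{q+1}(\delta)$. By purity,
$\rho_l(\gamma)=\rho_l(\delta)$ for $l>q+1$ and
$\ord\gamma(\fa)=\ord\delta(\bar\fa)$. Lemma \ref{decomp} and Part (1) give
$\sum_l\rho_l(\gamma)\geq c\ord\gamma(\fa)$. Letting $\epsilon\to0$, we obtain
\eqref{onsection}.

By Lemmas \ref{approx} and \ref{lower} for $\bar R$, \eqref{onsection} implies
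$x_{q+1}^q\in\cJ(\bar\fa^{c'})$. Moreover, every nodal valuation $v$ of $\bar R$
has $v(\bar\fm)=v(x_{q+1})$. For positive type both sides are zero. For type
$0$, transversality shows inductively that all the roots which occur have order
at least $1$. The lemma now follows from Part (1) applied to $\bar\fa$.
\end{proof}

\begin{lem}\label{count}
Let $S=K[[T,z_1,\ldots,z_m]]$, let $\fb\not\subseteq(T)$ be an ideal, and let
$c'>0$ and $\eta$ be rational. For a divisorial valuation $v$ of $S$ put
\[
\lambda(v)=A(v)-c'v(\fb)-\eta\,v(T).
\]
Let $Y$ be a log resolution of $T\fb$. Assume that $\lambda(\ord_E)\geq0$ for
every prime divisor $E$ on $Y$, and that those with $\lambda(\ord_E)=0$ are
exceptional and have $\ord_ET>0$. Let $Z$ be their sum. Then the number $d$ of
connected components of $Z$ is at most the colength $\ell$ of
$\cJ(\bar\fb^{c'})$, where $\bar\fb$ is the image of $\fb$ in $S/(T)$.
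\end{lem}

\begin{proof}
We may assume that $\ell$ is finite. Write $\fb\cO_Y=\cO_Y(-G)$, let $V$ be the
divisor of $T$ on $Y$, and let $\{\eta\}$ be the fractional part of $\eta$. Put
\[
D=K_{Y/S}-\lfloor c'G+\{\eta\}V\rfloor,\qquad J=H^0(Y,D),\qquad J'=H^0(Y,D+Z).
\]
Both $J$ and $J'$ are ideals of $S$, since $Z$ is exceptional. Also
$TJ'\subseteq J$, since $Z\leq V$. By local vanishing, $J'/J\cong
H^0(Z,\cO_Z(D+Z))$.

The divisor $D+Z$ is linearly equivalent to $D+Z-\lfloor\eta\rfloor V$. The
latter has coefficient zero along the components of $Z$, and coefficient
$\lceil\lambda(\ord_E)-1\rceil\geq0$ along any other $E$. Hence $\cO_Z(D+Z)$ has
a non-zero section on each connected component of $Z$. It follows that the
elements of $S/J$ killed by $T$ form a $K$-vector space of dimension at least
$d$.

Let $H'$ be the strict transform of $H=\{T=0\}$, and put $D_0=K_{Y/S}-\lfloor
c'G\rfloor-V$. By adjunction we have an exact sequence
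\[
0\to\cO_Y(D_0)\to\cO_Y(D_0+H')\to\cO_{H'}(K_{H'/H}-\lfloor c'G|_{H'}\rfloor)\to0.
\]
Here $H^1(Y,D_0)=0$ and $D_0+H'\leq D$. So the image of $J$ in $S/(T)$ contains
$\cJ(\bar\fb^{c'})$. As $S/J$ is $T$-adically complete, it is generated over
$K[[T]]$ by at most $\ell$ elements. It is thus a direct sum of at most $\ell$
cyclic modules, and the subspace killed by $T$ has dimension at most $\ell$.
\end{proof}

We turn to the \textbf{proof of Part (2)}. Put $c=\lct(\fa)$. We have $\lct(\fa
R_\xi)\geq c$ because $\tau_\xi$ is regular, and the given minimizing arc shows
that equality holds. Replacing $R$ by $R_\xi$, we may assume that $j=0$ and that
the tower is transverse.

\smallskip\noindent\emph{Step 1: choice of the arc.} Write
$P(v)=(\rho_1(v),\ldots,\rho_n(v),v(\fa))$. Let $\Gamma\subset\mathbb{R}^{n+1}$
be the polyhedral cone generated by the vectors $P(v)$, $v$ nodal, and by the
first $n$ unit vectors. By Lemma \ref{decomp}, it contains the vector of every
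admissible arc. By Part (1), $p_1+\cdots+p_n\geq c\,p_{n+1}$ on $\Gamma$.

For a rational number $0<c'<c$, the linear form $L=p_1+\cdots+p_n-c'p_{n+1}$ is
positive on all the generators, and each generator has $p_1\in\{0,1\}$. Hence
$L$ has a minimum $\mu$ on $\Gamma\cap\{p_1=1\}$, and the set $\Pi$ where it is
reached is the convex hull of some generators. We take $c'$ so close to $c$ that
these generators come from minimizing arcs of type $0$. This is possible
because, as $c'\to c$, $L$ tends to zero on the vectors of such arcs and to a
positive number on the other generators with $p_1=1$.

The lexicographically least point of $\Pi$ is a vertex. So it is the vector
$(r_1,\ldots,r_n,v_\gamma(\fa))$ of a minimizing arc $\gamma$ of type $0$. Fix
$1\leq q<n$, and put $d=d_{q+1}$ and $r=r_{q+1}$. We shall prove that
$d\leq\binom{n-1}{q-1}$.

\smallskip\noindent\emph{Step 2: conjugate arcs.} The field $F_q$ contains $t$
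and a power of each of $s_2,\ldots,s_q$. So an $F_q$-automorphism $\sigma$ of
its algebraic closure preserves $K_q$ and multiplies each $t^e$ by a root of
unity $\chi(e)$. Extend $\sigma|_{K_q}$ to $K_n$ by
$s_l\mapsto\chi(r_l)^{-1}s_l$, $l>q$, and let $\sigma$ act term by term on
$\cP_{K_n}$. Then $\sigma\circ\gamma$ is a nodal arc. It has the same vector as
$\gamma$, agrees with $\gamma$ on $R_q$, and has $\sigma(\theta_{q+1})$ in place
of $\theta_{q+1}$. In this way we get arcs $\gamma_1,\ldots,\gamma_d$ with
pairwise different truncations $\theta^{(1)},\ldots,\theta^{(d)}$ at step $q+1$.

Choose $N$ such that, with $T=t^{1/N}$, the series
$\gamma(x_1),\ldots,\gamma(x_q)$ and the roots of $\Delta_{q+1}^\gamma$ lie in
$K_q[[T^2]]$. Define
\[
\varphi\colon R\to S=K_q[[T,x_{q+1},\ldots,x_n]]
\]
by substituting $\gamma(x_l)$ for $x_l$ when $l\leq q$, and put
$\fb=\varphi(\fa)S$. Then $T,\varphi(\Delta_{q+1}),\ldots,\varphi(\Delta_n)$ is
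a tower adapted to $\fb$. Each $\gamma_i$ factors through a nodal arc of type
$0$ of this tower, with parameter $T$. By Proposition \ref{discrepancy}, it
defines a divisorial valuation $v_i$ of $S$ with
\begin{equation}\label{lifts}
v_i(T)=\frac1N,\qquad A(v_i)=\frac1N+\sum_{l>q}r_l,\qquad v_i(\fb)=v_\gamma(\fa).
\end{equation}

\smallskip\noindent\emph{Step 3: log discrepancies over $S$.} Let $v$ be any
divisorial valuation of $S$. By Lemma \ref{approx} for $S$ and \eqref{rho},
$P(v\circ\varphi)$ is a limit of multiples of vectors of admissible arcs of $R$.
So it lies in $\Gamma$. Its first $q$ entries are $Nv(T)r_1,\ldots,Nv(T)r_q$,
and the next $n-q$ are the numbers $\rho_l(v)$ of the tower of $S$. Define
$\lambda$ as in Lemma \ref{count}, with $\eta=1+N(\mu-r_1-\cdots-r_q)$. Lemma
\ref{lower} gives $A(v)\geq v(T)+\sum_{l>q}\rho_l(v)$, that is,
\[
\lambda(v)\geq L(P(v\circ\varphi))-Nv(T)\,\mu .
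\]
If $v(T)=0$, then $A(v)\geq c\,v(\fb)$, and so $\lambda(v)>0$. If $v(T)=1/N$,
then $\lambda(v)\geq0$, and equality forces $P(v\circ\varphi)\in\Pi$. By our
lexicographic choice,
\begin{equation}\label{deep}
v(T)=1/N\ \text{ and }\ \lambda(v)=0\quad\Longrightarrow\quad\rho_{q+1}(v)\geq r.
\end{equation}
Finally, $\lambda(v_i)=0$ for all $i$, by \eqref{lifts}.

\smallskip\noindent\emph{Step 4: counting components.} Take a log resolution $Y$
of $T\fb$ on which the rational functions
\[
\psi_i=(x_{q+1}-\theta^{(i)})/T^{Nr-1},\qquad 1\leq i\leq d,
\]
define morphisms to $\mathbb{P}^1$. The divisor $\{T=0\}$ has $\rho_{q+1}=0$, so
$\lambda$ is positive on it by \eqref{deep}. Thus the hypotheses of Lemma
\ref{count} hold. Let $Z$ be as in that lemma.

Summing over the components $E$ of the normal crossing divisor of $Y$, we have
$0=\lambda(v_i)\geq\sum_Ev_i(E)\lambda(\ord_E)$. Some $v_i(E)$ is positive,
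because $v_i(T)>0$. Hence the centre of $v_i$ on $Y$ lies in $Z$.

Let $v$ be the valuation of a component of $Z$, normalized by $v(T)=1/N$. By
\eqref{deep}, $v(x_{q+1}-\zeta)\geq r$ for some root $\zeta$ of
$\Delta_{q+1}^\gamma$. Since $\zeta-\theta^{(i)}\in K_q[[T^2]]$ and $Nr$ is
even, $v(x_{q+1}-\theta^{(i)})$ is either at least $r$ or at most $r-2/N$. So
$\psi_i$ maps each component of $Z$ either to $0$ or to $\infty$. Consequently
$Z_i=Z\cap\psi_i^{-1}(0)$ is a union of connected components of $Z$. It is not
empty, since $v_i(\psi_i)>0$. The $Z_i$ are pairwise disjoint, since
$\ord(\theta^{(i)}-\theta^{(i')})<r$ for $i\neq i'$.

Therefore $Z$ has at least $d$ connected components. The ideal $\bar\fb$ is
obtained from the ideal $\bar\fa$ of Lemma \ref{section} by extending the ground
field to $K_q$. Lemmas \ref{count} and \ref{section} give
$d\leq\binom{n-1}{q-1}$. The arc $\gamma$ does not depend on $q$, so Theorem
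\ref{main} is proved.

\subsection{Proposition \ref{sharp} and the corollaries: proofs}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) The centres of the divisorial valuations which compute $\lct(\fa)$ are
images of strata of a log resolution. Together with $\fm$ they form a finite set
of primes, independent of the coordinates. By Proposition \ref{discrepancy},
this set contains $\ker\xi$ whenever $\xi$ is the centre of a minimizing arc.

Construct the tower from the top, as in Section \ref{prelim}. At level $l$ we
have a reduced series $G\in R_l$. For each prime $\fp$ in our set, let $e_\fp$
be the least order of a partial derivative of $G$ which is not in $\fp$. After a
general linear change of $x_1,\ldots,x_l$, we have
$\partial^{e_\fp}G/\partial x_l^{e_\fp}\notin\fp$ for all these $\fp$. The
change does not affect the same property at the higher levels. If $\fp=\ker\xi$,
with $\xi$ of type less than $l$, then the multiplicity of $\tau_\xi(G)$ and its
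order in $y_l$ are both $e_\fp$. This is the required transversality.

(b) Let $F$ be a form of degree $\delta$ in $n$ variables, and let $c$ be the
threshold of the hypersurface $W\subset\mathbb{P}^{n-1}$ that it defines. Assume
that $c\delta<n$ and that $(\mathbb{P}^{n-1},cW)$ has a single log canonical
centre $C$, of dimension $l-2$ and degree $n-1$.

Such forms exist. For $l=n$, take $W$ smooth of degree $n-1$. For $l=3$, take
the discriminant of binary forms of degree $m=n-1$, so that $\delta=2m-2$. The
crepant pull-back of $(\frac12+\frac1m)W$ by $(\mathbb{P}^1)^m\to\mathbb{P}^m$
is $\frac2m$ times the sum of the diagonals, which is locally a hyperplane
arrangement. The stratum given by a partition $m=\sum m_i$ has codimension
$\sum(m_i-1)$ and lies on $\sum\binom{m_i}2$ diagonals. So the pair is log
canonical, and the small diagonal is its only log canonical centre. Hence
$c=\frac12+\frac1m$, $c\delta=n-\frac2m$, and $C$ is the rational normal curve.

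Put $\fa=(F)+\fm^{\delta+1}$. Only valuations centred at the origin are positive
on $\fa$. Let $v$ be divisorial with $v(\fm)=1$, and put $y=v(F)-\delta$. The
blow-up of the origin is locally the product of an open set of
$\mathbb{P}^{n-1}$ and a line. Therefore $A(v)\geq n+cy$. Equality occurs for
every rational $y>0$, but only for valuations whose centre on the exceptional
divisor is $C$. Since $v(\fa)=\delta+\min\{y,1\}$ and $c\delta<n$, the threshold
is reached only for $y=1$, by valuations with centre $C$.

In general coordinates, $x_2/x_1,\ldots,x_{l-1}/x_1$ form a transcendence basis
of $k(C)$, over which $x_l/x_1$ has degree $n-1$. For a minimizing arc $\gamma$
this forces, successively, $\gamma(x_i)=s_it$ for $1<i<l$. Moreover, the
coefficient of $t$ in $\gamma(x_l)$ is algebraic of degree $n-1$ over
$k(s_2,\ldots,s_{l-1})$. The corresponding term belongs to $\theta_l$, which
thus has at least $n-1$ conjugates over $F_{l-1}$.
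\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
Take a transverse tower in which $\Delta_2$ is the reduced equation of $f$. Let
$r\leq\beta_i$ be a positive rational number. All the roots of $f_i$ have the
same truncation $\theta\in k[t]$ below $r$. The monomial valuation with weights
$1,r$ on $x_1,x_2-\theta(x_1)$ has log discrepancy $1+r$. By conjugation, all
the roots of $f_s$ have the same contact with $\theta$. Also, $\kappa_{is}$ is
the mean contact between the roots of $f_i$ and those of $f_s$. So this
valuation takes the value $\bar\beta_0^s\min\{r,\kappa_{is}\}$ on $f_s$, and all
the numbers in the statement are at least $\lct(f)$.

By Theorem \ref{main}, $\lct(f)$ is either some $1/n_i$ or the candidate of an
arc with $\theta_2\in k[t]$. Let the two roots defining this arc belong to $f_i$
and $f_{i'}$. Then $r_2\leq\min\{\beta_i,\beta_{i'}\}$. If equality holds, $r_2$
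is $r_{ii}$ or $r_{i'i'}$. Otherwise $r_2=\kappa_{ii'}=r_{ii'}$. In each case
the candidate appears in the statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{klt}]
By the ramification formula (see the proof of \cite[Proposition 5.20]{KM}), a
divisorial valuation $w$ of $Q$ has log discrepancy
$A(w|_R)-w(\psi_1/\psi_2)/m$ with respect to $(X,D)$. So, by Proposition
\ref{discrepancy}, the minimum $c$ in the statement is at least the threshold.

For the converse, the proof of Lemma \ref{approx} applies on a resolution of
$X$. Together with Lemma \ref{lower}, it reduces us to proving
\[
\sum_l\rho_l(\gamma)-\frac{\ord\gamma(\psi_1)-\ord\gamma(\psi_2)}{m}\geq c\ord\gamma(\fb)
\]
for every local $k$-homomorphism $\gamma\colon Q\to k[[t]]$ which is admissible
on $R$.

Factor $\gamma|_R=\beta\circ\pi$ as in the proof of Lemma \ref{decomp}. After
extracting roots of the $u_i$, the minimal polynomial of $\omega$ splits over
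$B$, and $\beta$ sends one of its roots to $\gamma(\omega)$. This root defines
an extension of $\pi$ to $\Frac Q$, which maps $Q$ into $B$ because $B$ is
normal. The discriminant of $\omega$ multiplies $Q$ into $R[\omega]$ and is not
killed by $\gamma$. Hence $\gamma=\beta\circ\pi$ on $Q$.

Now $\pi(\psi_1)$ and $\pi(\psi_2)$ are monomial in the variables indexed by
$I$, and $\pi(\fb)B$ is generated by a monomial in these variables. For $i\in
I$, the valuation $w_i=\ord_{u_i}\circ\,\pi$ is a multiple of an extension of a
nodal valuation. So it satisfies the required inequality, by the definition of
$c$. We add these inequalities with weights $b_i=\ord\beta(u_i)$ and use
$\rho_l(\gamma)\geq\sum b_i\rho_l(w_i)$ to obtain the inequality for $\gamma$.
\end{proof}

\end{document}
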